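\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Archimedes Lemma and the generalized Euler line\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study centers of simplicial polytopes in $\R^n$ that commute with similarities and satisfy the Archimedes Lemma. Tabachnikov and Tsukerman proved that the analytic centers in the plane form the generalized Euler line, and they conjectured the same in every dimension. We show that in the plane no regularity is needed, whereas for $n\ge3$ there is an infinite-dimensional family of centers, analytic on non-degenerate polytopes.

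We then find the condition that singles out the Euler line. A center, not assumed continuous, belongs to this line if and only if it is $o(1/w)$ on the simplices inscribed in the unit sphere, where $w$ is the shortest altitude. For $n\ge 3$, this fails with $O(1/w)$.

We also describe all continuous, isometry covariant, additive centers in the Euclidean, spherical and hyperbolic geometries.
\end{abstract}

\section{Introduction} \label{intro}

Let a point $C(\Delta)$ be assigned to every non-degenerate simplex $\Delta\subset\R^n$, $n\ge2$, by a rule that commutes with all similarities, including the orientation-reversing ones. Denote signed volume by $\Vol$. We call $C$ a {\it center} if, for any points $V_0,\dots,V_{n+1}$ in general position,
\begin{equation} \label{arch}
\sum_{i=0}^{n+1}(-1)^i \Vol(\Delta_i)\, C(\Delta_i)=0,\qquad \Delta_i=(V_0,\dots,\widehat{V_i},\dots,V_{n+1}).
\end{equation}
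This is the Archimedes Lemma for the two triangulations of the convex hull of these points. It allows one to define $C(P)$ for every simplicial polytope $P$ of non-zero volume: triangulate $P$, without subdividing its facets, and average the centers of the simplices with their volumes as weights.

The centroid $CM$ is a center. So is the circumcenter $CC$, whose extension to polytopes is the Circumcenter of Mass. The centers $t\,CM+(1-t)\,CC$, $t\in\R$, form the {\it generalized Euler line} of Tabachnikov and Tsukerman \cite{TT1}. Are there any other centers?

Theorem 4 of \cite{TT1} says that the plane has no other analytic centers. (Its statement mentions only dilations, but its proof uses isometries as well.) In \cite{TT2}, the same authors showed that, in every dimension, $C$ belongs to the Euler line if $\Vol(\Delta)C(\Delta)$ is a polynomial in the vertices. They conjectured that analyticity suffices in every dimension, and also in the spherical and hyperbolic geometries \cite[Conjecture 4.2]{TT2}. They also asked for an axiomatic description of additive centers in the three geometries. We answer these questions as follows.

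In Section \ref{plane}, we remove the analyticity assumption from the planar theorem. In Section \ref{three}, we prove that, in each of the three geometries, a continuous additive center is given by a sum over the facets, involving one arbitrary function of a facet.

Sections \ref{counter} and \ref{euler} concern $\R^n$ with $n\ge3$. Let $w(\Delta)$ be the shortest altitude of $\Delta$. Our main results are these:
\begin{enumerate}
\item The analytic centers form an infinite-dimensional family (Theorem \ref{classE}). Our examples are analytic even at degenerate polytopes, as long as no facet shrinks to a single point. Thus the conjecture fails, unless one requires analyticity at such polytopes too; that reading reduces to the polynomial theorem, see Remark \ref{reading}.
\item A center belongs to the Euler line if and only if $w(\Delta)|C(\Delta)|\to0$ as $w(\Delta)\to0$ among the simplices inscribed in the unit sphere (Theorem \ref{main}). No continuity or measurability is assumed. In particular, it suffices that $C$ be bounded on these simplices.
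\item This rate is optimal: for the examples in item 1, the product $w|C|$ is bounded on the same simplices.
\end{enumerate}

In Section \ref{sphere}, we show that the spherical and hyperbolic versions of the conjecture fail for all $n\ge2$, even in the polynomial class. In Section \ref{val}, we describe valuations on simplicial polytopes.
\medskip

{\it A note on earlier work}. The Circumcenter of Mass goes back to Bellavitis; see \cite{TT1} for its history, and \cite{Iz} for an interpretation via M\"obius transformations. Akopyan \cite{Ak} expressed it as a sum over the facets, and our formula (\ref{facet}) is his formula with an arbitrary weight. Treating additive functions of simplices as cocycles is standard in the theory of scissors congruence \cite{Du}. The cocycle identity for simplices in general position is also used by Wang and Wu \cite{WW} in their proof of the spherical Hadwiger theorem; see \cite{Kn1,Kn2,Kn3,Lo} for other recent theorems of Hadwiger type. The valuations in these papers do not change when a facet is subdivided. The Circumcenter of Mass does change, so it lies outside their scope.

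\section{Sums over facets. The plane} \label{plane}

For a function $f$ of ordered tuples of points, set
$$
\delta f(V_0,\dots,V_k)=\sum_i(-1)^i f(V_0,\dots,\widehat{V_i},\dots,V_k).
$$
We write $\vol$ for the unsigned volume of a simplex in its own dimension. Given a center $C$, let
$$
D(\Delta)=\Vol(\Delta)\,\big(C(\Delta)-CM(\Delta)\big).
$$
This function is skew-symmetric in the vertices, and $\delta D=0$ by (\ref{arch}). If $g(x)=\lambda Qx+b$, where $\lambda>0$ and $Q$ is orthogonal, then
\begin{equation} \label{cov}
D(g\Delta)=\lambda^{n+1}(\det Q)\,Q\,D(\Delta).
\end{equation}

Let $z=\sum F$ be a cycle of oriented non-degenerate $(n-1)$-simplices, for example, the boundary of a simplicial polytope. Put $D(z)=\sum D(O,F)$, where $O$ is a generic point. Summing the identities $\delta D(O,O',F)=0$ over $F$, we see that the choice of $O$ is immaterial. The function $D(z)$ is additive in $z$, it satisfies (\ref{cov}), and $D(\partial\Delta)=D(\Delta)$.

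Here is a way to construct centers. For $F=(V_1,\dots,V_n)$, define the normal vector $N(F)$, of length $\vol(F)/n$, by
$$
N(F)\cdot\xi=\frac1{n!}\det(\xi,V_2-V_1,\dots,V_n-V_1).
$$
Let $\varphi$ be a function of the congruence class of a non-degenerate $(n-1)$-simplex, and define $C_\varphi$ by
\begin{equation} \label{facet}
\Vol(\Delta)\,\big(C_\varphi(\Delta)-CM(\Delta)\big)=\delta(\varphi N)(\Delta).
\end{equation}
Then $C_\varphi$ commutes with isometries, and it satisfies (\ref{arch}) because $\delta^2=0$. If $\varphi$ is homogeneous of degree two, then $C_\varphi$ is a center.

Let $F_i$ be the facet of $\Delta=(V_0,\dots,V_n)$ opposite to $V_i$, and let $\lambda_i$ be the barycentric coordinates. Since $(-1)^iN(F_i)=-\Vol(\Delta)\nabla\lambda_i$, we have
\begin{equation} \label{grad}
C_\varphi-CM=-\sum_i\varphi(F_i)\nabla\lambda_i,\qquad
(C_\varphi-CM)\cdot(V_i-V_j)=\varphi(F_j)-\varphi(F_i).
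\end{equation}

Denote by $q(F)$ the sum of the squared edge lengths of $F$. Placing the origin at the circumcenter of $\Delta$, one finds
$$
q(F_j)-q(F_i)=\sum_k\big(|V_i-V_k|^2-|V_j-V_k|^2\big)=2(n+1)(CC-CM)\cdot(V_i-V_j).
$$
Thus $CC=C_{q/(2n+2)}$, which is Lemma 1 of \cite{Ak}. Hence {\it the Euler line consists of the centers $C_\varphi$ with $\varphi$ a constant multiple of $q$}.

\begin{theorem} \label{two}
Every center in the plane belongs to the generalized Euler line.
\end{theorem}

\proof
For $A\ne B$ with midpoint $K$, consider the cycle $e(A,B)=[A,K]+[K,B]+[B,A]$. The reflection in the line $AB$ fixes this cycle, so, by (\ref{cov}), the vector $D(e(A,B))$ is orthogonal to $AB$. Orientation-preserving similarities act transitively on pairs of distinct points. Hence
$$
D(e(A,B))=c\,|A-B|^2N(A,B)
$$
for some constant $c$.

The midlines cut a triangle $\Delta=(V_0,V_1,V_2)$ into four triangles, its images under homotheties with ratios $1/2,1/2,1/2,-1/2$. The sum of their boundaries is
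$$
\partial\Delta+e(V_0,V_1)+e(V_1,V_2)+e(V_2,V_0).
$$
Applying $D$ and using (\ref{cov}), we get
$$
\Big(\frac38-\frac18\Big)D(\Delta)=D(\Delta)+c\,\delta(qN)(\Delta).
$$
Therefore $C=C_\varphi$ with $\varphi=-4cq/3$.
\proofend

\section{Continuous centers in the three geometries} \label{three}

Let $\X\subset\R^{n+1}$, $n\ge2$, be the hyperplane $x_0=1$, the unit sphere, or the upper sheet of the hyperboloid $x_0^2-x_1^2-\dots-x_n^2=1$. The isometry group $G$ of $\X$ acts linearly on $\R^{n+1}$. Let $U_k$ be the manifold of ordered $(k+1)$-tuples of points of $\X$ in general position, meaning that any $n+1$ or fewer of them are linearly independent.

Following Galperin \cite{Ga}, we record a point $x$ with mass $m$ as the vector $mx$. Accordingly, a {\it moment} is a skew-symmetric map $M:U_n\to\R^{n+1}$ such that
$$
\delta M=0\ \text{ on }\ U_{n+1},\qquad M(g\Delta)=(\det g)\,gM(\Delta)\ \text{ for }\ g\in G.
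$$
An example is the signed integral $M_0(\Delta)=\int_\Delta x\,d\!\Vol$. A Euclidean center $C$ gives the moment $\Vol\cdot(1,C)$.

In the Euclidean case, we regard $N(F)$ as a vector in the hyperplane $x_0=0$. In the other two cases, let $\langle\ ,\,\rangle$ be the bilinear form that defines $\X$, and let $N(V_1,\dots,V_n)$ be the cross product:
$$
\langle N(V_1,\dots,V_n),\xi\rangle=\det(\xi,V_1,\dots,V_n).
$$
In all cases, $N$ is skew-symmetric, $N(gF)=(\det g)\,gN(F)$, and $N(F)$ spans the $(-1)$-eigenspace of the reflection in the hyperplane of $F$.

\begin{theorem} \label{class}
The continuous moments are exactly the maps
\begin{equation} \label{gen}
M=c\,M_0+\delta(\varphi N),
\end{equation}
where $c\in\R$ and $\varphi$ is a continuous, symmetric, $G$-invariant function on $U_{n-1}$. In the spherical and hyperbolic cases one may take $c=0$, and then $\varphi$ is unique.
\end{theorem}

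We shall need van Est's theorem in the following form; see \cite[Ch.~III, \S7]{Gu} or \cite[Ch.~IX, \S5]{BW}. {\it Let $G$ be a Lie group with finitely many components, $K$ a maximal compact subgroup, and $W$ a finite-dimensional representation. Then the cohomology $H_c^*(G,W)$ of the complex of continuous equivariant maps $G^{p+1}\to W$ is isomorphic to the cohomology of the complex of $G$-invariant $W$-valued differential forms on $G/K$.}

For us, $W$ is $\R^{n+1}$ with the action $v\mapsto(\det g)\,gv$. A moment may grow arbitrarily fast near degenerate simplices, and the next lemma deals with this difficulty.

\begin{lemma} \label{resol}
The complex of continuous equivariant maps $U_k\to W$, $k\ge0$, with differential $\delta$, has cohomology $H_c^*(G,W)$.
\end{lemma}

\proof
Let $U_{-1}$ consist of the empty tuple, and consider finite real linear combinations of elements of $U_k$, with the usual boundary $\partial$. Call a family of such chains $z(y)$, parameterized by a manifold, continuous if locally $z(y)=\sum a_j(y)s_j(y)$, a finite sum with continuous $a_j(y)\in\R$ and $s_j(y)\in U_k$.

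Every continuous family of cycles bounds a continuous family. Indeed, near $y_0$ one can take the cone from a point in general position with respect to all $s_j(y_0)$, and these cones can be glued by a partition of unity. By induction on $k\ge-1$, we obtain continuous families $h(s)$, $s\in U_k$, such that
\begin{equation} \label{homot}
\partial h(s)=s-h(\partial s).
\end{equation}

For $p,k\ge-1$, let $E^{p,k}$ be the space of continuous equivariant maps $a(g_0,\dots,g_p;s)$ from $G^{p+1}\times U_k$ to $W$. There are two commuting differentials, one in the group variables and one in $s$.

Fix $p\ge0$. Setting $g_0=1$ identifies $E^{p,k}$ with the space of all continuous maps $G^p\times U_k\to W$. By (\ref{homot}), evaluation on $h(s)$ is a contracting homotopy, so the complex $E^{p,\bullet}$ is exact.

Fix $k\ge0$. Choose a continuous compactly supported function $b$ on $\X$ such that $\int_G b(g^{-1}x)\,dg=1$, where $dg$ is a left Haar measure; the integral does not depend on $x\in\X$. Let $V_0$ be the first point of $s$. The operator
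$$
a\ \mapsto\ \int_G b(g^{-1}V_0)\,a(g,g_1,\dots,g_p;s)\,dg
$$
preserves continuity and equivariance, and it is a contracting homotopy for $E^{\bullet,k}$.

By the standard double complex argument, the complexes $(E^{-1,k})_{k\ge0}$ and $(E^{p,-1})_{p\ge0}$ have the same cohomology.
\proofend

\paragraph{Proof of Theorem \ref{class}.}
Formula (\ref{gen}) clearly defines a continuous moment. Conversely, a continuous moment $M$ is an $n$-cocycle of the complex in Lemma \ref{resol}.

Suppose first that $M=\delta f$, with $f$ continuous and equivariant. Skew-symmetrization commutes with $\delta$, so we may assume that $f$ is skew-symmetric. If $r$ is the reflection in the hyperplane of $F$, then $f(F)=f(rF)=-rf(F)$. Hence $f=\varphi N$, and $\varphi$ is continuous, symmetric and invariant.

It remains to compute $H^n_c(G,W)$. For the sphere, $G$ is compact, so this space is zero. In the other two cases, $G/K=\X$ with $K=O(n)$. The $K$-fixed vectors in $\R^{n+1}$ form a line, so the invariant $W$-valued $n$-forms are the multiples of $x\,d\!\Vol$.

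In the hyperbolic space, the coordinate functions satisfy $\operatorname{div}\operatorname{grad}x=nx$. Thus $x\,d\!\Vol$ is a multiple of the differential of the invariant form $*dx$, and again $H_c^n(G,W)=0$.

In the Euclidean space, $\dim H_c^n(G,W)\le1$. The moment $M_0$ is not a coboundary, because its $x_0$-component is non-zero and that of $\delta(\varphi N)$ is zero. So $M-cM_0$ is a coboundary for some $c$.

Finally, in the spherical and hyperbolic cases, $M=\delta(\varphi N)$ implies
\begin{equation} \label{recover}
\langle M(\Delta),V_j\rangle=\varphi(F_j)\det(V_0,\dots,V_n),
\end{equation}
which proves uniqueness.
\proofend

\begin{remark}
{\rm Continuity cannot be omitted from Theorem \ref{class}, as a variant of the Dehn invariant shows. The angle $\theta=\arcsin(1/\sqrt3)$ is incommensurable with $\pi$, so there is an additive function $\psi:\R\to\R$ with $\psi(\pi)=0$ and $\psi(\theta)\neq0$. For a positively oriented Euclidean triangle with angles $\alpha_i$, put $M=\sum\psi(\alpha_i)V_i$. This is a moment of mass zero.

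If it had the form (\ref{gen}), with any $\varphi$, then by (\ref{grad}) the number $M\cdot(V_0-V_1)/\Vol$ would depend only on $|V_0V_2|$ and $|V_1V_2|$. Let these lengths be $\sqrt3$ and $1$. With a right angle at $V_2$, we have $M=0$. With a right angle at $V_1$, we have $M\cdot(V_0-V_1)=2\psi(\theta)\ne0$.}
\end{remark}

\section{Other centers in higher dimensions} \label{counter}

We return to $\R^n$ and bring the dilations back.

\begin{theorem} \label{classE}
The map $\varphi\mapsto C_\varphi$ is a bijection from the continuous functions of the congruence class of a non-degenerate $(n-1)$-simplex, homogeneous of degree two, to the continuous centers in $\R^n$. The center $C_\varphi$ is analytic on non-degenerate simplices if and only if $\varphi$ is analytic. For $n\ge3$, the analytic centers form an infinite-dimensional affine space.
\end{theorem}

\proof
Apply Theorem \ref{class} to the moment of a continuous center $C$. Comparing masses gives $c=1$, so $C=C_\varphi$ for a continuous $\varphi$.

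Any $(n-1)$-simplex can be transformed into any other one by replacing one vertex at a time, passing through $n$ generic auxiliary points. By (\ref{grad}), $C$ determines the increment of $\varphi$ at each step. Hence $\varphi$ is unique up to an additive constant, and it is analytic if $C$ is. The converse is clear from (\ref{facet}).

Since $C$ commutes with dilations, this uniqueness gives $\varphi(\lambda F)=\lambda^2\varphi(F)+\kappa(\lambda)$ for some function $\kappa$. Computing $\varphi(2\lambda F)$ in two ways, we get $3\kappa(\lambda)=(\lambda^2-1)\kappa(2)$. Therefore $\varphi+\kappa(2)/3$ is homogeneous of degree two, and no other constant has this effect.

For the last claim, let
\begin{equation} \label{examples}
\varphi_k=q\,s^k,\qquad s(F)=\frac{1}{q(F)^2}\sum_{i<j}|V_i-V_j|^4,\qquad k=0,1,2,\dots
\end{equation}
If $n\ge3$, then $F$ has at least three edges and the continuous function $s$ is not constant. Hence the functions $\varphi_k$ are linearly independent.
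\proofend

For example, the following center of a simplicial polyhedron in $\R^3$ is not on the Euler line:
$$
C(P)=CM(P)+\frac1{3\Vol(P)}\sum_F\frac{a^4+b^4+c^4}{a^2+b^2+c^2}\,\vol(F)\,\nu_F.
$$
Here $a,b,c$ are the sides of the face $F$, and $\nu_F$ is its outer unit normal.

\begin{remark} \label{reading}
{\rm The function $\varphi_kN$ is rational, and its denominator vanishes only when all vertices of $F$ coincide. So $C_{\varphi_k}$ is analytic at every polytope of non-zero volume in which no facet is a single point. By homogeneity, $\Vol\cdot C_{\varphi_k}$ extends to all $(n+1)$-tuples of points as a function with locally Lipschitz derivatives of order $n$.

Slightly more smoothness leaves only the Euler line. If $\Vol\cdot C$ extends to a $C^{n+1}$ function near the tuple $(0,\dots,0)$, then, being homogeneous of degree $n+1$, it equals its Taylor polynomial, and Theorem 1 of \cite{TT2} applies. This is what happens if $C$ is required to be analytic also at polytopes with collapsed facets: consider the sum of a fixed simplex and a shrinking one.}
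\end{remark}

\section{Characterization of the Euler line} \label{euler}

Let $S\subset\R^n$ be the unit sphere, and recall that $w(\Delta)$ is the shortest altitude of $\Delta$.

\begin{theorem} \label{main}
For any center $C$ in $\R^n$, $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $C=t\,CM+(1-t)\,CC$ for some constant $t$;
\item $C$ is bounded on the simplices inscribed in $S$;
\item $w(\Delta)\,|C(\Delta)|\to0$ as $w(\Delta)\to0$, uniformly over the simplices inscribed in $S$.
\end{enumerate}
For $n\ge3$, there is an infinite-dimensional family of analytic centers for which $w(\Delta)|C(\Delta)|$ is bounded on the simplices inscribed in $S$.
\end{theorem}

The implications $1\Rightarrow2\Rightarrow3$ are clear. The last claim follows from (\ref{grad}) and (\ref{examples}), since $|\nabla\lambda_i|\le1/w$ and $0\le\varphi_k\le q$. In view of Theorem \ref{two}, it remains to prove $3\Rightarrow1$ for $n\ge3$. We assume condition 3 and $n\ge3$ for the rest of this section.

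The idea is as follows. We write $C=C_\varphi$ and show that $\varphi\cdot\vol$ is additive on the $(n-1)$-simplices inscribed in an $(n-2)$-sphere. Each of these simplices is a signed sum of long thin ones, which we call needles. On a needle, $\varphi$ is nearly proportional to the squared length, and so is $q$.

We write $a\lesssim b$ if $a$ is at most $b$ times a constant depending only on $n$. Put
$$
\eta(t)=\sup\big\{\,w(\Delta)\,|C(\Delta)-CM(\Delta)|:\ \Delta\text{ inscribed in }S,\ w(\Delta)\le t\,\big\}.
$$
This function is non-decreasing, and $\eta(t)\to0$ as $t\to0$. If $a(\Delta)$ is the largest volume of a facet, then $w=n\vol(\Delta)/a(\Delta)$. By scaling, a simplex of circumradius $R$ satisfies
\begin{equation} \label{Dbound}
|D(\Delta)|\le R^2\,\eta(w/R)\,a(\Delta)/n.
\end{equation}

We need five lemmas.

\begin{lemma} \label{contin}
The center $C$ is continuous.
\end{lemma}

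\proof
Fix a simplex, and let $\Delta=(V_0,\dots,V_n)$ vary in a small neighborhood of it. Choose a line transversal to the facets through $V_0$, and a narrow double cone around this line. For a small vector $\xi\ne0$ in the cone, the identity $\delta D=0$ gives
$$
D(V_0+\xi,V_1,\dots,V_n)-D(\Delta)=\sum_{i\ge1}\pm D(V_0,V_0+\xi,V_1,\dots,\widehat{V_i},\dots,V_n).
$$
The simplices on the right are non-degenerate and have $w\le|\xi|$. The circumcenter $V_0+x$ of the $i$th one satisfies
$$
2x\cdot\xi/|\xi|=|\xi|,\qquad 2x\cdot(V_j-V_0)=|V_j-V_0|^2\quad(j\ne0,i).
$$
This system is uniformly invertible, so the circumradii are bounded. They are also bounded away from zero. By (\ref{Dbound}), the sum tends to zero with $\xi$, uniformly in $\Delta$.

Every small vector is a sum of two small vectors in the cone. The same argument applies to the other vertices, so $D$ is continuous.
\proofend

By Theorem \ref{classE}, $C=C_\varphi$, with $\varphi$ continuous and homogeneous of degree two. The inscribed simplices with $w\ge t>0$ form a compact set, so $\eta$ is bounded. Let $F,F'$ be the facets opposite to the vertices $X,X'$ of a simplex $\Delta$ inscribed in $S$. Then (\ref{grad}) gives
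\begin{equation} \label{step}
|\varphi(F)-\varphi(F')|\le\frac{\eta(w(\Delta))}{w(\Delta)}\,|X-X'|.
\end{equation}
We shall apply this estimate along the following chains.

\begin{lemma} \label{exch}
Let $B$ be the unit ball or the unit sphere in $\R^d$, $2\le d\le n$, and let $\sigma,\sigma'$ be affinely independent $d$-tuples in $B$. One can pass from $\sigma$ to $\sigma'$ in $2d$ steps, each replacing one point by another point of $B$, so that the $d+1$ points involved in any step span a $d$-simplex of volume $\gtrsim\min(\vol\sigma,\vol\sigma')$.
\end{lemma}

\proof
As $c\to0$, the measure of the part of $B$ within distance $c$ of a hyperplane tends to zero, uniformly in the hyperplane. So, for some $c=c(d)>0$, we can choose $Z_1,\dots,Z_d\in B$ in turn, with $Z_j$ at distance at least $c$ from every proper affine subspace spanned by points of $\sigma$, $\sigma'$ and $Z_1,\dots,Z_{j-1}$.

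Let $\sigma=(X_1,\dots,X_d)$. At step $j$, replace $X_j$ by $Z_j$. Adding one vertex at a time and multiplying base by height, we get
$$
\vol(X_j,\dots,X_d,Z_1,\dots,Z_j)\gtrsim\vol(X_j,\dots,X_d)\gtrsim\vol\sigma.
$$
Do the same for $\sigma'$, and reverse that chain.
\proofend

Fix an oriented hyperplane $L$ that meets $S$ in a sphere $\Sigma$ of diameter $1$. For an $n$-tuple $F$ in $\Sigma$, let $\mu(F)$ be $\varphi(F)$ times the signed $(n-1)$-volume of $F$ in $L$. If $F$ is affinely dependent, put $\mu(F)=0$.

\begin{lemma} \label{flat}
One has $\delta\mu=0$ on all $(n+1)$-tuples in $\Sigma$.
\end{lemma}

\proof
First, $\mu$ is continuous. To see this, join a non-degenerate $F$ of small volume to a fixed $n$-tuple $F_0$ by Lemma \ref{exch}, with $B=S$. At every step $w\ge c\vol F$, for a constant $c>0$. By (\ref{step}),
$$
|\varphi(F)-\varphi(F_0)|\lesssim\sup_{t\ge c\vol F}\frac{\eta(t)}{t}=o\Big(\frac1{\vol F}\Big),
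$$
because $\eta$ is bounded and tends to zero at zero. Hence $\mu(F)\to0$ as $\vol F\to0$.

It therefore suffices to consider points $V_0,\dots,V_n\in\Sigma$ of which any $n$ are affinely independent. Move $V_0$ slightly along $S$, off the hyperplane $L$, to obtain a non-degenerate simplex $\Delta$. As $V_0$ returns, $w(\Delta)\to0$, and so $D(\Delta)\to0$ by (\ref{Dbound}). On the other hand, $D(\Delta)=\delta(\varphi N)(\Delta)$ tends to $\delta\mu(V_0,\dots,V_n)/n$ times a unit normal to $L$.
\proofend

An {\it $\eps$-needle} is an $n$-tuple $(A,\sigma)$, where $\sigma=(X_1,\dots,X_{n-1})$ has diameter at most $\eps$. Its {\it length} is $l=|A-X_1|$.

\begin{lemma} \label{decomp}
Let $F$ be a non-degenerate $n$-tuple in $\Sigma$. There is a constant $c_F$ with the following property. Let $m$ be a skew-symmetric function on $\Sigma^n$ that vanishes on affinely dependent tuples and satisfies $\delta m=0$. Then, for all sufficiently small $\eps$ (depending only on $F$),
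$$
|m(F)|\le c_F\,\eps^{2-n}\sup\{|m(F')|:\ F'\text{ is an $\eps$-needle in }\Sigma\}.
$$
\end{lemma}

\proof
Let $d$ be the shortest edge length of $F$, and let $V,V'$ be two of its vertices. For $0\le s\le1$, let $g_s$ be the map of $\Sigma\setminus\{V'\}$ that becomes the homothety with center $V$ and ratio $s$ under the stereographic projection from $V'$. The trajectory $s\mapsto g_s(X)$ lies on a circle through $V$ and $V'$, and $g_1(X)=X$, $g_0(X)=V$. On the compact set $|X-V'|\ge d/3$, $0\le s\le 1$, the map $(s,X)\mapsto g_s(X)$ is Lipschitz, with a constant depending only on $F$.

Consider an $n$-tuple $(\tau,\sigma)$, where $\tau$ consists of $k\ge2$ vertices of $F$, and $\sigma$ consists of $r=n-k\ge1$ points and has diameter at most $\rho\le d/3$. Of any two points of $\tau$, at least one is at distance at least $d/3$ from all points of $\sigma$. Call it $V'$, and call the other one $V$.

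Put $J=\lceil1/\rho\rceil$. For $j=J,\dots,1$, move the points of $\sigma$, one at a time, from the positions $g_{j/J}(X_i)$ to the positions $g_{(j-1)/J}(X_i)$. After these $rJ$ moves all of them are at $V$, and the value of $m$ is zero.

For a single move $X\to X'$, apply $\delta m=0$ to the current tuple with $X'$ added. The four points $V,V',X,X'$ are coplanar, so the terms containing all of them vanish. Thus the change of $m$ is a signed sum of two terms, one omitting $V$ and the other omitting $V'$. Each of them involves $k-1$ points of $\tau$, together with $r+1$ points forming a set of diameter at most $c_1\rho$, where $c_1=c_1(F)\geq1$. So $m(\tau,\sigma)$ is a signed sum of $2rJ$ such terms.

Start with $F$ itself, taking $k=n-1$, $r=1$ and $\rho=c_1^{2-n}\eps$, and repeat this reduction $n-2$ times. The result is a signed sum of $O(\eps^{2-n})$ values of $m$ on $\eps$-needles.
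\proofend

For $0<t\le1/4$, let $(n-1)\gamma(t)$ be the value of $\varphi$ on the $(n-1)$-dimensional regular pyramid with lateral edges $1$ and base edges $t$.

\begin{lemma} \label{needle}
Let $F$ be a non-degenerate $\eps$-needle in $S$ of length $l$, where $4\eps\le l\le1$. Then
$$
\vol(F)\,\big|\varphi(F)-(n-1)\,l^2\gamma(\eps/l)\big|\lesssim\eta(16\eps)\,\eps^{n-2}.
$$
\end{lemma}

\proof
Let $F=(A,\sigma)$. Move the origin to $A$, so that $S$ has equation $|x|^2=2x_n$. The inversion $X^*=X/|X|^2$ takes $S\setminus\{A\}$ to the hyperplane $\Pi=\{x_n=1/2\}$, and
$$
|X-Y|=|X|\,|Y|\,|X^*-Y^*|.
$$
Put $\rho=\eps/l^2$, and let $B\subset\Pi$ be the ball of radius $2\rho$ about $X_1^*$. It contains $\sigma^*$. Since $2\rho\le1/(2l)$, the points $X$ with $X^*\in B$ satisfy $2l/3\le|X|\le2l$, and they are within $16\eps$ of each other.

The sphere $|x|=1/l$ in $\Pi$ has radius at least $\sqrt3/(2l)>\rho$. Hence it contains the vertices of a regular $(n-2)$-simplex with edge $\rho$ and with $X_1^*$ as a vertex. Let $\sigma'\subset S$ be its preimage. Then $(A,\sigma')$ is a regular pyramid with lateral edges $l$ and base edges $\eps$, so that
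$$
\varphi(A,\sigma')=(n-1)\,l^2\gamma(\eps/l).
$$

For a $k$-tuple $\tau$ with $\tau^*\subset B$, put $u(\tau)=\vol(\tau^*)/\rho^{k-1}$. Note that $u(\sigma)\lesssim1\lesssim u(\sigma')$. Since $X=|X|^2X^*$, we have
$$
\vol(A,\tau)=\vol(A,\tau^*)\prod_{X\in\tau}|X|^2.
$$
The distance from $A$ to the affine span of $\tau^*$ is at most $3/(2l)$, and it equals $1/2$ if $\tau^*$ spans $\Pi$. Therefore
\begin{equation} \label{vols}
\vol(F)\lesssim l\,\eps^{n-2}u(\sigma),\qquad\text{and}\qquad
\vol(A,\tau)\gtrsim l^2\eps^{n-1}u(\tau)\ \text{ if }k=n.
\end{equation}

Join $\sigma^*$ to $\sigma'^*$ in $B$ by Lemma \ref{exch}, rescaled, with $d=n-1$. Each step gives an $n$-simplex $\Delta=(A,\tau)$, inscribed in $S$, with $u(\tau)\gtrsim u(\sigma)$. Its facets have volume $\lesssim l\eps^{n-2}$, so (\ref{vols}) gives
$$
l\,\eps\,u(\sigma)\lesssim w(\Delta)\le16\eps.
$$
By (\ref{step}), each step changes $\varphi$ by $\lesssim\eta(16\eps)/(l\,u(\sigma))$. Add up over the steps, and multiply by the first inequality in (\ref{vols}).
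\proofend

\paragraph{Proof of Theorem \ref{main}.}
Let $\eps/2\le t\le\eps\le1/4$. The regular pyramid with lateral edges $1$ and base edges $t$ can be inscribed in $S$, as in the previous proof. It is an $\eps$-needle of volume $\gtrsim\eps^{n-2}$, so Lemma \ref{needle} gives $|\gamma(t)-\gamma(\eps)|\lesssim\eta(16\eps)$. Iterating, we obtain
\begin{equation} \label{slow}
|\gamma(t)-\gamma(t')|\lesssim\eta(16t)\big(1+\log(t/t')\big),\qquad 0<t'\le t\le1/4.
\end{equation}
In particular, $\gamma(\eps)=O(\log(1/\eps))$ as $\eps\to0$.

Let $\mu_\eps$ be defined like $\mu$, with $\varphi-\gamma(\eps)q$ in place of $\varphi$. Lemma \ref{flat} applies to $q$ as well, since $C_q$ is on the Euler line. Hence $\delta\mu_\eps=0$. We claim that
\begin{equation} \label{claim}
\mu_\eps=o(\eps^{n-2})\quad\text{uniformly on the $\eps$-needles in }\Sigma.
\end{equation}

Consider first a non-degenerate needle $F$ with $l\ge4\eps$. We have $l\le1$, $\vol(F)\lesssim l\eps^{n-2}$ and $q(F)=(n-1)l^2+O(\eps)$. By Lemma \ref{needle},
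$$
|\mu_\eps(F)|\lesssim\eps^{n-2}\Big(\eta(16\eps)+l^3\,|\gamma(\eps/l)-\gamma(\eps)|+\eps\,|\gamma(\eps)|\Big).
$$
The first and third terms in the brackets tend to zero. By (\ref{slow}), the second one is
$$
\lesssim l^3\big(1+\log(1/l)\big)\,\eta(16\eps/l).
$$
This also tends to zero uniformly: if $l\ge\sqrt\eps$, the last factor is small, and if $l\le\sqrt\eps$, the product of the other two is small.

Now let $l<4\eps$, so that $F=(A,\sigma)$ has diameter at most $5\eps$. Let $A'$ be the antipode of $A$ in $\Sigma$. The identity $\delta\mu_\eps(A',F)=0$ expresses $\mu_\eps(F)$ through the values of $\mu_\eps$ on $n$ needles with apex $A'$. These are $5\eps$-needles of length at least $1-5\eps\ge20\eps$, for small $\eps$. On them, $\mu_{5\eps}=o(\eps^{n-2})$ by the previous case. Also $\mu_\eps-\mu_{5\eps}=o(\eps^{n-2})$, because $\gamma(5\eps)-\gamma(\eps)\to0$ by (\ref{slow}). This proves (\ref{claim}).

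Fix a non-degenerate $n$-tuple $F$ in $\Sigma$. By (\ref{claim}) and Lemma \ref{decomp}, $\mu_\eps(F)\to0$, that is,
$$
\frac{\varphi(F)}{q(F)}=\lim_{\eps\to0}\gamma(\eps).
$$
The right hand side does not depend on $F$, and every non-degenerate $(n-1)$-simplex is similar to one inscribed in $\Sigma$. Thus $\varphi$ is a constant multiple of $q$, and $C$ belongs to the Euler line.
\proofend

\section{On the sphere and in the hyperbolic space} \label{sphere}

Let $\X$ be the sphere or the hyperbolic space. By Theorem \ref{class}, the continuous moments are the maps $\delta(\varphi N)$. By (\ref{recover}), the choice $\varphi=1$ gives a vector having equal products with all the vertices. This is the moment $M_1$ of the Circumcenter of Mass, defined in \cite{TT1}. The analog of the Euler line is the plane spanned by $M_0$ and $M_1$.

One might hope to single out this plane by analyticity, or by a bound on inscribed simplices as in Theorem \ref{main}. The two conditions together are still not enough. Below, $|\cdot|$ is the Euclidean norm in $\R^{n+1}$.

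\begin{theorem} \label{curved}
For every $n\ge2$, there is an infinite-dimensional space of moments $M$ that are polynomial in the vertices and satisfy $|M(\Delta)|=O(|M_1(\Delta)|)$ for the simplices with vertices in any given compact subset of $\X$.
\end{theorem}

\proof
Let $\varphi^{(k)}(F)$ be the mean value of $\langle x,x\rangle^k$ over the flat simplex in $\R^{n+1}$ that has the same vertices as $F$. This is a polynomial of degree exactly $k$ in the products $\langle V_i,V_j\rangle$, $i<j$, and these products range over an open set. So the functions $\varphi^{(k)}$ are linearly independent. By (\ref{recover}), so are the polynomial moments $\delta(\varphi^{(k)}N)$.

Up to a constant factor, $\varphi^{(k)}(F)N(F)$ is the integral over the flat simplex of the vector-valued form
$$
\omega_x(\xi_2,\dots,\xi_n)=\langle x,x\rangle^k\,N(x,\xi_2,\dots,\xi_n).
$$
By the Stokes theorem, $\delta(\varphi^{(k)}N)(\Delta)$ is a constant times the integral of $d\omega$ over the flat $n$-simplex with the vertices of $\Delta$. The form $d\omega$ is locally bounded, and the volume of this flat simplex is $|M_1(\Delta)|/n!$.
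\proofend

\section{Valuations} \label{val}

Problem 4.3 of \cite{TT2} asks for the continuous isometry covariant valuations on simplicial polytopes in $\R^n$. The Circumcenter of Mass is meant to be an example, so subdivisions of the boundary must be excluded. We interpret the problem as follows.

Let $Z$ assign a vector in $\R^{n+1}$, recording mass and moment, to every simplex of dimension at most $n$ and to every convex simplicial $n$-polytope. Assume that $Z(gP)=gZ(P)$ for isometries $g$, and that $Z$ is continuous on the non-degenerate simplices of each dimension. Put
$$
Z^\circ(\sigma)=\sum_{\tau\subset\sigma}(-1)^{\dim\sigma-\dim\tau}Z(\tau),
$$
summing over the non-empty faces. Call $Z$ a {\it valuation} if it obeys inclusion-exclusion, $Z(P)=\sum_{\sigma\in T}Z^\circ(\sigma)$, for every triangulation $T$ of an $n$-polytope $P$ that does not subdivide $\partial P$.

Let $\beta(\sigma,P)$ be the solid angle of $P$ at $\sigma$, normalized so that the full angle is $1$.

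\begin{corollary}
The valuations are exactly the maps given by $Z(\sigma)=\sum_{\tau\subset\sigma}a(\tau)$ for $\dim\sigma<n$, and by
$$
Z(P)=c\,M_0(P)+\sum_F\varphi(F)N(F)+\sum_\sigma\big(1-\beta(\sigma,P)\big)\,a(\sigma)
$$
for $n$-polytopes. Here $c$ and $\varphi$ are as in Theorem \ref{class}, $F$ runs over the facets with $N(F)$ pointing outward, $\sigma$ runs over the proper faces, and $a$ is any continuous covariant function of simplices of dimension less than $n$.
\end{corollary}

\proof
Let $a=Z^\circ$ in dimensions less than $n$, and put $b(P)=Z(P)-\sum_\sigma(1-\beta(\sigma,P))a(\sigma)$. For an $n$-simplex, $b(\Delta)=\sum_{\sigma\subset\Delta}\beta(\sigma,\Delta)Z^\circ(\sigma)$. Solid angles add up, and $\beta(\sigma,P)=1$ for the interior simplices of $T$. Hence
$$
\sum_{\Delta\in T,\ \dim\Delta=n}b(\Delta)=\sum_{\sigma\in T}Z^\circ(\sigma)-\sum_{\sigma\subset\partial P}\big(1-\beta(\sigma,P)\big)a(\sigma).
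$$
Thus $Z$ is a valuation if and only if $b(P)=\sum b(\Delta)$ for all $T$. If this holds, then $b$, taken with the sign of the orientation, is a continuous moment, and Theorem \ref{class} gives the stated formula. Conversely, $cM_0(P)+\sum\varphi(F)N(F)$ is additive over $T$, because the interior facets cancel.
\proofend

\end{document}
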